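# Direction and size of the bias from tie corrections in Cox regression

Claude

*Autonomous unpublished manuscript*

**Summary.** When event times are recorded on a grid, Cox regression is usually fitted with Breslow's approximation, Efron's approximation or the exact conditional likelihood. Simulations have long suggested that both approximations shrink the log hazard ratio toward zero, with Efron's shrinking it less. We prove this for an arbitrary bounded covariate and risk sets of any size. If the true coefficient is $\beta>0$, the limits of the three estimators satisfy $0<\beta_B\le\beta_E<\beta<\beta_C$. The result allows stratification, time-varying exposure, and censoring at the grid points. It has a counterpart for matched sets with several cases. We also determine the worst possible bias. If no cumulative hazard over one interval exceeds $\lambda$, then $\beta_B/\beta>\lambda/(e^\lambda-1)$ and $\beta_C/\beta<\lambda/(1-e^{-\lambda})$. In a large cohort, $\beta_E/\beta>(\lambda/2)^2/\sinh^2(\lambda/2)$. None of these constants can be improved. For example, if no subject's risk in an interval exceeds 20%, Efron's method in a large cohort loses less than 0.42% of the log hazard ratio, while the other two methods can be wrong by more than 10%.

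*Key words:* Asymptotic bias; Conditional logistic regression; Efron approximation; Grouped survival data; Partial likelihood; Tied event times.

## 1. Introduction

Many events are known only to have occurred between two scheduled contacts. Examples include tumor progression found at a planned scan, seroconversion found at a study visit, and conception recorded by menstrual cycle. Subjects who fail in the same interval are tied, and the partial likelihood of Cox (1972) must be modified. The same problem arises in a matched set that contains several cases.

Three modifications are in routine use. The approximation of Peto (1972) and Breslow (1974) keeps all tied subjects in the risk set. The approximation of Efron (1977) removes them gradually. The conditional likelihood of Cox (1972) treats the interval as a stratum in a logistic model. A likelihood for grouped proportional hazards data is available (Prentice and Gloeckler, 1978), but the two approximations remain the defaults in standard software.

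Most of what is known about their bias comes from simulation or special cases. Farewell and Prentice (1980) made theoretical calculations for matched pairs and triplets and found the approximations inadequate for many case-control applications. In two-sample simulations, Hertz-Picciotto and Rockhill (1997) found that Breslow's method underestimates the coefficient and that Efron's performs best; see also Scheike and Sun (2007). Tan (2019, 2020) explained the behavior of Breslow's method by showing that it estimates a ratio of event probabilities. Recent work treats grids that shrink with the sample size (Cho, Hong and Du, 2025), Breslow's limit in a particular contamination model (Akhmedov, 2026), and new estimators for tied data (Baer, 2026). We know of no general proof that Efron's method attenuates, and of no bound on its bias that holds over all covariate distributions.

Efron's method can be viewed as an imputation. The total risk remaining after each tied failure is unobserved, and the method substitutes its conditional expectation under a uniformly random ordering of the failures (Therneau and Grambsch, 2000). Jensen's inequality compares the resulting likelihood with the likelihood averaged over orderings, but it does not locate the maximum. We instead compare Efron's score with the score for the latent ordering. The main step is an inequality for exchanging an early failure with a later one, which holds in every finite risk set.

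In this paper, we establish the direction of the bias of all three methods and give sharp bounds on its size. The statements for Breslow's method and the conditional likelihood are elementary, and are familiar for a binary exposure. The main contribution concerns Efron's method. Section 2 gives the models and results. Section 3 evaluates the bounds, Section 4 works through an example, and Section 5 discusses implications and limitations. All proofs are in Section 6.

## 2. Methods

### 2.1 Model and approximate likelihoods

Follow-up is divided into finitely many intervals, and subjects may be divided into strata. A *risk set* consists of the subjects in one stratum who are event-free and under observation at the start of one interval. Entry, censoring and covariate changes occur at interval boundaries and may depend on the past.

Consider a risk set of size $n$ with scalar covariates $x_1,\dots,x_n$. We call it *informative* if these are not all equal. Let $Y_i$ indicate failure during the interval, let $D=\{i:Y_i=1\}$, and let $d=|D|$. Put $w_i=\Lambda e^{\beta x_i}$, where the baseline $\Lambda\in(0,\infty)$ may be random and may differ between risk sets. Given the past, the covariates and $\Lambda$, the $Y_i$ are independent. Their probabilities $p_i$ follow one of two models:

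$$
\text{model H: } p_i=1-e^{-w_i},\qquad\qquad \text{model L: } p_i=\frac{w_i}{1+w_i}.
$$

Model H is the proportional hazards model observed on a grid. Model L is the logistic model used for matched sets. Changing the sign of $x$ if necessary, we take $\beta>0$.

For a trial value $b$, let $v_i=e^{bx_i}$ and

$$
m_j(b)=\frac{\sum_i(1-jY_i/d)\,v_ix_i}{\sum_i(1-jY_i/d)\,v_i},\qquad j=0,\dots,d-1.
$$

Write $x_A=\sum_{i\in A}x_i$ and $v_A=\prod_{i\in A}v_i$. The Breslow, Efron and conditional scores are

$$
U_B(b)=x_D-d\,m_0(b),\qquad U_E(b)=x_D-\sum_{j=0}^{d-1}m_j(b),\qquad U_C(b)=x_D-\frac{\sum_{|A|=d}v_Ax_A}{\sum_{|A|=d}v_A}.
$$

All three vanish if $d=0$ or the risk set is not informative. They are nonincreasing in $b$, and strictly decreasing if the risk set is informative and $0<d<n$. Each estimator is the zero of the corresponding score summed over risk sets.

### 2.2 Direction of the bias for risk sets of any size

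The basic result concerns one risk set and involves no asymptotics.

**Proposition 1.** *For an informative risk set under either model:*

(a) $E\,U_B(0)>0$;

(b) $E\,U_B(b)\le E\,U_E(b)$ *for every* $b\ge0$, *with strict inequality if and only if* $n\ge3$;

(c) $E\,U_E(\beta)<0$;

(d) $E\,U_C(\beta)>0$ *under model H, and* $E\,U_C(\beta)=0$ *under model L.*

*Under model L these statements also hold conditionally on $d$, for $2\le d\le n-1$.*

The last sentence covers matched sets in which the number of cases is fixed by design. Summing over risk sets gives the ordering of the estimators' limits.

**Theorem 1.** *Suppose that the strata are independent and identically distributed, that stratum sizes and covariates are bounded, and that an informative risk set occurs with positive probability. The three expected stratum scores have unique zeros $\beta_B,\beta_E,\beta_C$. The estimators converge almost surely to these values as the number of strata grows, and*

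$$
0<\beta_B\le\beta_E<\beta<\beta_C\quad\text{(model H)},\qquad 0<\beta_B\le\beta_E<\beta=\beta_C\quad\text{(model L)}.\tag{2.1}
$$

*Moreover, $\beta_B<\beta_E$ if and only if an informative risk set of size at least three occurs with positive probability.*

A whole study can be regarded as one stratum. Thus (2.1) also orders the maximizers of the expected log likelihoods at every finite sample size.

### 2.3 Large cohorts

The other standard asymptotic setting has a single cohort of $N$ independent and identically distributed subjects, a fixed grid and nonrandom baselines.

**Theorem 2.** *Suppose that the covariate is bounded and has a nondegenerate distribution among those at risk in at least one interval. As $N\to\infty$, the three estimators converge almost surely. Their limits, again denoted $\beta_B,\beta_E,\beta_C$, satisfy (2.1) with $\beta_B<\beta_E$.*

A fixed number of large strata is handled in the same way, by adding their scores.

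### 2.4 Sharp bounds on the bias

For $\lambda>0$, define

$$
c_B(\lambda)=\frac{\lambda}{e^\lambda-1},\qquad c_C(\lambda)=\frac{\lambda}{1-e^{-\lambda}},\qquad c_E(\lambda)=c_B(\lambda)\,c_C(\lambda)=\frac{(\lambda/2)^2}{\sinh^2(\lambda/2)}.
$$

The functions $c_B$ and $c_E$ decrease from 1, and $c_C$ increases from 1.

**Theorem 3.** *Suppose that model H holds and that $w_i\le\lambda$ almost surely in every risk set.*

(a) *In the settings of Theorems 1 and 2, $\beta_B>c_B(\lambda)\beta$ and $\beta_C<c_C(\lambda)\beta$.*

(b) *In the setting of Theorem 2, $c_E(\lambda)\beta<\beta_E<\beta$.*

(c) *For every $\lambda$, the three constants are best possible. In the setting of Theorem 1, the best lower constant for $\beta_E/\beta$ is $c_B(\lambda)$.*

As $\lambda\to0$, the worst relative biases of the Breslow and conditional estimators are asymptotic to $\lambda/2$. That of Efron's estimator in a large cohort is asymptotic to $\lambda^2/12$. Part (c) shows that this improvement can be lost entirely in small strata.

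### 2.5 Models with several covariates

Suppose that $w=\Lambda\exp(\boldsymbol\beta^T\mathbf z)$ for a vector $\mathbf z$ and $\boldsymbol\beta\ne0$. The preceding results apply to the linear predictor $x=\boldsymbol\beta^T\mathbf z$, whose true coefficient is 1. They therefore describe the bias along the direction of $\boldsymbol\beta$. Under the linearity condition of Li and Duan (1989), they describe every coefficient.

**Corollary 1.** *In a large cohort followed from time zero, let $\mathbf z$ be bounded and constant over time, with nonsingular covariance. Suppose that censoring is independent of $\mathbf z$ and the event time, and that $E(\mathbf z\mid x)$ is affine in $x$. Then the three vector estimators converge to $r_B\boldsymbol\beta$, $r_E\boldsymbol\beta$ and $r_C\boldsymbol\beta$. The scalars $r_B,r_E,r_C$ satisfy the inequalities for $\beta_B/\beta$, $\beta_E/\beta$ and $\beta_C/\beta$ in Theorem 2 and Theorem 3(a,b).*

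Some such condition is needed. Under model H, take one interval, let $z_1\in\{-1,0,1\}$ have a nonzero coefficient, and let $z_2=1(z_1=0)$ have coefficient zero. Breslow's limit then fits the three log probabilities exactly. Its coefficient for $z_2$ is positive, because $\log p$ is strictly concave in $z_1$.

## 3. Numerical results

Table 1 evaluates the constants in Theorem 3. Each row holds for every covariate distribution and effect size compatible with the stated maximum risk.

**Table 1.** *Extreme values of the ratio of the limiting coefficient to the true coefficient in a large cohort.*

| Largest risk per interval, $1-e^{-\lambda}$ | Breslow (infimum) | Efron (infimum) | Conditional (supremum) |
|---|---|---|---|
| 0.05 | 0.9746 | 0.9998 | 1.0259 |
| 0.10 | 0.9482 | 0.9991 | 1.0536 |
| 0.20 | 0.8926 | 0.9959 | 1.1157 |
| 0.30 | 0.8322 | 0.9895 | 1.1889 |
| 0.50 | 0.6931 | 0.9609 | 1.3863 |
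| 0.80 | 0.4024 | 0.8095 | 2.0118 |

Table 2 shows the role of stratum size. It uses one interval, a binary exposure and a true hazard ratio of 2. The risks are 0.20 for unexposed subjects and 0.36 for exposed subjects. The entries solve the expected score equations and involve no simulation.

**Table 2.** *Limiting hazard ratios when the true value is 2.*

| Exposed + unexposed per stratum | Breslow | Efron | Conditional |
|---|---|---|---|
| 1 + 1 | 1.800 | 1.800 | 2.250 |
| 2 + 2 | 1.800 | 1.927 | 2.250 |
| Large and balanced | 1.800 | 1.989 | 2.250 |

## 4. Illustrative example

Consider a hypothetical large two-arm trial with a common schedule of assessments. Suppose that hazards are proportional and that, in either arm, at most 30% of those at risk progress between successive assessments. The analysis reports a hazard ratio of 0.70, and we set sampling error aside.

If Breslow's method was used, the true hazard ratio lies between 0.651 and 0.700. If the conditional likelihood was used, it lies between 0.700 and 0.741. If Efron's method was used, it lies between 0.697 and 0.700. These ranges require no other information about the baseline hazard, allocation ratio or amount of censoring.

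## 5. Discussion

We have shown that Efron's approximation attenuates a scalar effect under both the grouped proportional hazards model and the logistic model. It never attenuates more than Breslow's approximation. Under proportional hazards, the Efron and conditional estimates bracket the true coefficient with probability tending to one, even when the strata are small. Reporting both is a simple way to assess the effect of grouping.

The bounds support Efron's method as a default for large risk sets. They give no such support in small matched sets, where the conditional likelihood should be used if the target is an odds ratio. They also show that the conditional likelihood, often labeled "exact", has a first-order bias when the target is a continuous-time hazard ratio.

The ordering concerns the limits and need not hold in a particular data set. Take two risk sets with covariates $(1,1,0)$, one with $D=\{1,2\}$ and the other with $D=\{3\}$. The Breslow and conditional estimates are zero, while Efron's is positive.

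Our results do not cover censoring within intervals, visit schedules that differ within a stratum, or individual coefficients under arbitrary covariate adjustment. We also have not determined the small-stratum bias of the marginal likelihood of Kalbfleisch and Prentice (1973).

## 6. Supplementary material

### 6.1 Two standard facts

For positive numbers $a_i$, let $e_r(a;S)$ be the elementary symmetric polynomial of degree $r$ in $(a_i)_{i\in S}$. We set $e_0=1$, and $e_r=0$ for $r<0$ or $r>|S|$. Newton's inequalities (Hardy, Littlewood and Pólya, 1952) imply

$$
e_r^2>e_{r-1}e_{r+1},\qquad 0\le r\le|S|.\tag{6.1}
$$

Consequently, for $1\le r\le |S|+1$, the ratio $e_r/e_{r-1}$ is decreasing in $r$ and nondecreasing in each variable. For the latter claim, write the ratio as $(e_r+ae_{r-1})/(e_{r-1}+ae_{r-2})$, with the polynomials taken in the other variables, and apply (6.1).

We also use the following *crossing principle*. Suppose that $Ef(x)=0$, that $f\le0$ below some $x_*$, and that $f\ge0$ above $x_*$. Then

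$$
E\{xf(x)\}=E\{(x-x_*)f(x)\}\ge0,\tag{6.2}
$$

with strict inequality unless $f(x)=0$ almost surely. Arguments of this kind are familiar in comparisons of sampling designs (Hájek, 1981; Yu, 2012).

### 6.2 An exchange inequality

For a nonempty set $R$, write $\mu(R)=\sum_Rw_ix_i/\sum_Rw_i$.

**Lemma 1.** *Let $\Omega$ be a finite set and $1\le k\le|\Omega|-1$. Let $w_i,A_i,B_i$ be positive functions of $x_i$. Suppose that $w$ is strictly increasing and that $B$ and $A/B$ are nondecreasing. Put $g_i^{(l)}=w_i\{x_i-\mu(\Omega\setminus l)\}$. Then*

$$
\mathcal S=\sum_{l\in\Omega}\ \sum_{\substack{K\subset\Omega\setminus l\\|K|=k}}A_l\prod_{h\in K}B_h\ \sum_{i\in K}\big(g_l^{(l)}-g_i^{(l)}\big)\ge0.
$$

*The inequality is strict if $x$ is not constant on $\Omega$.*

*Proof.* If $x$ is constant then $\mathcal S=0$, so assume it is not. Label the elements in increasing order of $x$, and shift $x$ so that $\mu(\Omega)=0$. Put

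$$
W=\sum_\Omega w_i,\qquad y_i=\frac{w_ix_i}{W-w_i}.
$$

Then $\mu(\Omega\setminus l)=-y_l$. Hence $g_l^{(l)}=Wy_l$ and $g_i^{(l)}=(W-w_i)y_i+w_iy_l$, so that

$$
g_l^{(l)}-g_i^{(l)}=(W-w_i)(y_l-y_i).
$$

Define

$$
C_{il}=A_iA_l\,e_{k-1}(B;\Omega\setminus\{i,l\}),\qquad \rho_i=\frac{(W-w_i)B_i}{A_i},\qquad \delta_l=\sum_{i\ne l}C_{il}(\rho_i-\rho_l).
$$

The coefficients $C_{il}$ are positive and symmetric, and $\rho_i$ is strictly decreasing in $x_i$. Summing first over the sets $K$ that contain $i$ gives

$$
\mathcal S=\sum_{i\ne l}C_{il}\rho_i(y_l-y_i)=\sum_ly_l\delta_l=\sum_lw_lx_l\eta_l,\qquad \eta_l=\frac{\delta_l}{W-w_l}.\tag{6.3}
$$

The $y_l$ need not be monotone, so the first sum cannot be signed pair by pair. We show instead that $\eta$ crosses its weighted mean once.

*Step 1: the weighted mean is positive.* Let $\gamma=\sum_lw_l\eta_l/W$. By the symmetry of $C$,

$$
W\gamma=\sum_{i<l}C_{il}(\rho_i-\rho_l)\left(\frac{w_l}{W-w_l}-\frac{w_i}{W-w_i}\right)>0.
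$$

*Step 2: if $l<m$ and $\delta_l>0$, then $\delta_m\ge\delta_l$.* Let $\Omega'=\Omega\setminus\{l,m\}$ and

$$
P_r=\sum_{i\in\Omega'}A_i\,e_r(B;\Omega'\setminus i)\,(\rho_i-\rho_l).
$$

Expand the polynomials in $\delta_l$ with respect to $B_m$, and those in $\delta_m$ with respect to $B_l$. Since $\rho_m\le\rho_l$,

$$
\delta_l\le A_l(P_{k-1}+B_mP_{k-2}),\qquad \delta_m\ge A_m(P_{k-1}+B_lP_{k-2}).\tag{6.4}
$$

The hypotheses give $B_m\ge B_l$, $A_m\ge A_l$ and $A_mB_l\ge A_lB_m$.

If $P_{k-2}\le0$, then $P_{k-1}+B_lP_{k-2}\ge P_{k-1}+B_mP_{k-2}>0$. The claim follows from (6.4).

If $P_{k-2}>0$, then $k\ge2$ and we may define

$$
q_i=\frac{e_{k-1}(B;\Omega'\setminus i)}{e_{k-2}(B;\Omega'\setminus i)}\ge0,\qquad i\in\Omega'.
$$

By Section 6.1, $q_i$ is nonincreasing in $i$. The factor $\rho_i-\rho_l$ is nonnegative for $i<l$ and nonpositive for $i>l$. Choose $q_*\ge0$ with $q_i\ge q_*$ for $i<l$ and $q_i\le q_*$ for $i>l$. Termwise comparison gives $P_{k-1}\ge q_*P_{k-2}\ge0$. The claim now follows from (6.4), because $A_m\ge A_l$ and $A_mB_l\ge A_lB_m$.

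*Step 3: conclusion.* If $\eta_l>\gamma$, Steps 1 and 2 give $\eta_m\ge\eta_l>\gamma$ for all $m>l$. Thus $\eta-\gamma$ changes sign once, from nonpositive to positive. By symmetry, $\eta_l$ depends on $l$ only through $x_l$. Also $\eta-\gamma$ is not identically zero, since $\delta_1<0$. Apply (6.2) with probabilities $w_l/W$ and use $\sum_lw_lx_l=0$:

$$
\mathcal S=\sum_lw_lx_l(\eta_l-\gamma)>0.\qquad\square
$$

### 6.3 Proof of Proposition 1

Let $o_i=p_i/(1-p_i)$. Under both models, $o_i$ is strictly increasing in $x_i$, and $P(D)$ is proportional to $\prod_{i\in D}o_i$.

**Parts (a) and (b).** If $x_i>x_l$, replacing $l$ by $i$ in a failure set that contains $l$ but not $i$ strictly increases its probability. Hence $EY_i$ is strictly increasing in $x_i$. This also holds given $d$, if $0<d<n$. It follows that

$$
E\,U_B(0)=\sum_i(x_i-\bar x)EY_i>0.
$$

For (b), let $V=\sum_iv_i$ and $V_D=\sum_Dv_i$. Since $\sum_iv_i(x_i-m_0)=0$,

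$$
U_E(b)-U_B(b)=\sum_iv_i(x_i-m_0)\,Y_i\,\Phi(d,V_D),\qquad \Phi(d,y)=\sum_{j=1}^{d-1}\frac{j/d}{V-jy/d}.
$$

For $b\ge0$, the replacement above preserves $d$ and does not decrease $\Phi(d,V_D)$. Thus $E\{Y_i\Phi(d,V_D)\}$ is nondecreasing in $x_i$.

The increase is strict whenever a failure set of size at least two can contain $l$ but not $i$. This is so if $n\ge3$, or conditionally if $2\le d\le n-1$. Summing against $v_i(x_i-m_0)$ proves (b) in these cases. If $n=2$, then $U_E=U_B$.

**Part (c).** We give each failure a latent time in $(0,1)$. Under model H, take independent exponential times with rates $w_i$, and let $Y_i=1$ if the time is less than 1. Under model L, give the failures independent uniform times.

Let $f_i(t)$ be the density of a failure of subject $i$ at time $t$, divided by $1-p_i$. Let $F_i(t)=\int_t^1f_i$. Then

$$
\begin{aligned}
&\text{model H:}&f_i(t)&=w_ie^{(1-t)w_i},&F_i(t)&=e^{(1-t)w_i}-1;\\
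&\text{model L:}&f_i(t)&=w_i,&F_i(t)&=(1-t)w_i.
\end{aligned}
$$

Let $i_1,\dots,i_d$ be the failures in time order, and let $R_j$ be the risk set with $i_1,\dots,i_j$ removed. The score for this ordering at the true coefficient is

$$
U^\circ=\sum_{j=0}^{d-1}\{x_{i_{j+1}}-\mu(R_j)\}.
$$

*Step 1: $E\,U^\circ\le0$.* Under model H, condition on the first $j$ failures and on the occurrence of another before time 1. The next subject is drawn from $R_j$ with probability proportional to $w_i$. Hence $E\,U^\circ=0$.

Under model L, condition on $d$ and the first $j$ failures. The next subject has probability proportional to $w_i\,e_{d-j-1}(w;R_j\setminus i)$. The second factor is nonincreasing in $x_i$, so the mean covariate of that subject is at most $\mu(R_j)$. Hence $E(U^\circ\mid d)\le0$.

*Step 2: $E\{U_E(\beta)\mid d\}\le E(U^\circ\mid d)$, strictly if $d\ge2$.* Since $m_0(\beta)=\mu(R_0)$,

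$$
U^\circ-U_E(\beta)=\sum_{j=1}^{d-1}\{m_j(\beta)-\mu(R_j)\}.\tag{6.5}
$$

Fix $1\le j<d$. Put $k=d-j$ and $K=D\setminus\{i_1,\dots,i_j\}$, and let

$$
g_i=w_i\{x_i-\mu(R_j)\},\qquad \Delta=\sum_{i=1}^nw_i-\frac jd\sum_{i\in D}w_i>0.
$$

Efron's weight $1-jY_i/d$ minus the indicator of $R_j$ equals $k/d$ on the first $j$ failures, $-j/d$ on $K$, and zero elsewhere. Since $\sum_{R_j}g_i=0$,

$$
m_j(\beta)-\mu(R_j)=\frac1{d\Delta}\left(k\sum_{a=1}^jg_{i_a}-j\sum_{i\in K}g_i\right)=\frac1d\sum_{a=1}^j\frac1\Delta\sum_{i\in K}(g_{i_a}-g_i).\tag{6.6}
$$

We show that each term in the sum over $a$ has nonnegative expectation given $d$. Condition further on the first $j$ failure times $t_1<\dots<t_j$ and on the identities $i_{a'}$ for $a'\le j$, $a'\ne a$. Let $\Omega$ consist of all other subjects, and write $l=i_a$. Then $R_j=\Omega\setminus l$, and the conditional probability of $(l,K)$ is proportional to

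$$
f_l(t_a)\prod_{i\in K}F_i(t_j).
$$

The denominator in (6.6) can be absorbed into these weights, because

$$
\frac1\Delta=\int_0^\infty e^{-\zeta\sum_{i=1}^nw_i}\prod_{i\in D}e^{\theta w_i}\,d\zeta,\qquad\theta=\frac{j\zeta}{d}.
$$

The required conditional expectation is therefore an integral over $\zeta$ of positive multiples of the sum $\mathcal S$ in Lemma 1, with

$$
A_i=e^{\theta w_i}f_i(t_a),\qquad B_i=e^{\theta w_i}F_i(t_j).
$$

Under both models $B_i$ is increasing in $w_i$. Under model L, $A_i/B_i$ is constant. Under model H,

$$
\frac{A_i}{B_i}=e^{(t_j-t_a)w_i}\,\frac{w_i}{1-e^{-(1-t_j)w_i}},
$$

which is increasing in $w_i$. Lemma 1 applies, so every term of (6.5) has nonnegative expectation given $d$. For $j=1$, the set $\Omega$ is the whole informative risk set, and the expectation is positive.

Steps 1 and 2 prove (c), since $P(d\ge2)>0$. They also prove its conditional version under model L.

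**Part (d).** We prove a more general statement for later use. Fix $b$ and put $s_i=\log(o_i/v_i)$. For $0<d<n$, draw a set $A$ of size $d$ with probability proportional to $\prod_{i\in A}a_i$, where $a_i=v_ie^{\tau s_i}$. Let $I_i=1(i\in A)$ and $M(\tau)=E\,x_A$. Then

$$
E\{U_C(b)\mid d\}=M(1)-M(0).
$$

As $\sum_iI_i$ is constant,

$$
M'(\tau)=-\sum_{i<l}\operatorname{Cov}(I_i,I_l)(x_i-x_l)(s_i-s_l).
$$

Each covariance is a positive multiple of $e_{d-2}e_d-e_{d-1}^2$, evaluated at the weights other than $a_i,a_l$. It is negative by (6.1). Therefore $E\,U_C(b)$ is positive if $s$ is strictly increasing in $x$, negative if $s$ is strictly decreasing, and zero if $s$ is constant.

Under model L, $s$ is constant at $b=\beta$. Under model H, direct differentiation gives

$$
\frac{d}{dx}\log\frac ov=\beta c_C(w)-b,\qquad \frac{d}{dx}\log\frac pv=\beta c_B(w)-b.\tag{6.7}
$$

Since $c_C>1$, part (d) follows. $\square$

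### 6.4 Proof of Theorem 1

Condition on the history before each risk set, apply Proposition 1, and sum. The resulting expected scores $u_B,u_E,u_C$ are continuous and strictly decreasing. They satisfy

$$
u_B(0)>0,\qquad u_B\le u_E\ \text{ on }[0,\infty),\qquad u_E(\beta)<0,\qquad u_C(\beta)\ge0.
$$

The last inequality is strict under model H and is an equality under model L. Proposition 1(b) determines when the second is strict.

As $b\to\infty$, $U_C(b)$ tends to $x_D-\max_{|A|=d}x_A$. This is nonpositive, and negative with positive probability in an informative risk set. By bounded convergence, $u_C(b)<0$ for large $b$.

Thus the three zeros exist, are unique, and satisfy (2.1). To obtain convergence, apply the strong law at points on either side of each zero and use the monotonicity of the sample scores. $\square$

### 6.5 Proof of Theorem 2

Fix an interval in which the probability of being at risk is positive. In this section and the next, $E$ denotes expectation over the covariate distribution of those at risk. Write $E_v$ for expectation weighted by $v$.

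**Limits of the scores.** We claim that the scores divided by the risk set size $n$ converge almost surely to

$$
\begin{aligned}
\bar u_B(b)&=E(xp)-E(p)\,E_v(x),\\
\bar u_E(b)&=E(xp)-E(p)\int_0^1\frac{E\{xv(1-up)\}}{E\{v(1-up)\}}\,du,\\
\bar u_C(b)&=E[x\{p-\sigma(\alpha+bx)\}].
\end{aligned}\tag{6.8}
$$

Here $\sigma(t)=e^t/(1+e^t)$, and $\alpha$ solves $E\sigma(\alpha+bx)=Ep$.

The first limit is the strong law. The second follows from the strong law and a Riemann sum. The denominators are bounded away from zero because $p$ is bounded away from 1.

For the third, let $L(d)$ be the subtracted term in $U_C(b)$. It equals $\sum_ix_i\pi_i(d)$, where the inclusion probability $\pi_i(d)$ has odds $v_ie_{d-1}/e_d$, with the polynomials evaluated without $v_i$. By (6.1), each $\pi_i(d)$ is nondecreasing in $d$. Their sum is $d$, so

$$
|L(d+1)-L(d)|\le\max_i|x_i|.
$$

Choose $\hat\alpha$ so that $\sum_i\sigma(\hat\alpha+bx_i)=d$, which is possible for all large $N$. Sample the subjects independently with these probabilities. The sample size $d'$ has mean $d$ and variance at most $n/4$, and the mean of $L(d')$ is $\sum_ix_i\sigma(\hat\alpha+bx_i)$. Hence

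$$
\Big|L(d)-\sum_ix_i\sigma(\hat\alpha+bx_i)\Big|\le\tfrac12\sqrt n\,\max_i|x_i|.
$$

The strong law and monotonicity give $\hat\alpha\to\alpha$, and the third limit follows.

If $x$ is degenerate, all three limits vanish. Otherwise, their derivatives in $b$ are negative multiples of weighted variances of $x$, or integrals of these, so they are strictly decreasing. It suffices to determine their signs in each nondegenerate interval, since the total score is a positive combination of the interval scores.

**Breslow's method and the conditional likelihood.** We have

$$
\bar u_B(b)=E(v)\operatorname{Cov}_v(x,p/v),\tag{6.9}
$$

so $\bar u_B(0)>0$.

The function $p-\sigma(\alpha+bx)$ has mean zero and the sign of $\log(o/v)-\alpha$. By (6.2), $\bar u_C(b)$ is positive, negative or zero if $\log(o/v)$ is strictly increasing, strictly decreasing or constant, respectively. Thus $\bar u_C(\beta)=0$ under model L. Under model H, (6.7) gives $\bar u_C(\beta)>0$, and also $\bar u_C(b)<0$ for large $b$ because $w$ is bounded.

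**Efron's method.** Define

$$
\pi=E_v(p),\qquad w_0=-\log(1-\pi),\qquad \kappa(w)=\frac1{1-e^{-w}}-\frac1w,\qquad\kappa_0=\kappa(w_0).
$$

Direct integration gives

$$
\int_0^1\frac{du}{1-u\pi}=\frac{w_0}{\pi},\qquad\int_0^1\frac{u\,du}{1-u\pi}=\frac{w_0}{\pi}\,\kappa_0.
$$

In particular $0<\kappa_0<1$. Also $1-\kappa_0\pi=\pi/w_0$. The integral in (6.8) is therefore the mean of $x$ under the weight $q=v(1-\kappa_0p)$. Hence

$$
\bar u_E(b)=E(q)\operatorname{Cov}_q(x,\psi),\qquad\psi=\frac{p}{v(1-\kappa_0p)}.\tag{6.10}
$$

Since $q/v$ is strictly decreasing in $x$, we have $E_q(x)<E_v(x)$. This proves $\bar u_B(b)<\bar u_E(b)$.

It remains to show that $\bar u_E(\beta)<0$. Write $b=c\beta$. The scale of $v$ is irrelevant, so we may take $v=w^c$. Under model L with $c=1$, $\psi=1/\{1+(1-\kappa_0)w\}$ is strictly decreasing, and the claim follows.

Under model H,

$$
\psi(w)=\frac{w^{1-c}}{G(w)},\qquad G(w)=1+w\{\kappa(w)-\kappa_0\}>0.
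$$

The identity $w^2\kappa'(w)=1-c_E(w)$ shows that $\kappa$ is strictly increasing. Thus $G<1$ below $w_0$ and $G>1$ above $w_0$. The same identity gives

$$
\frac{d\log\psi}{d\log w}=\frac{c_E(w)}{G(w)}-c.\tag{6.11}
$$

Next, $p/w=\int_0^1(1-p)^s\,ds$ is strictly concave as a function of $p$. For $0<c\le1$, so is the weighted geometric mean $p/w^c=p^{1-c}(p/w)^c$. Jensen's inequality yields

$$
\bar\psi:=E_q\psi=\frac{E_v(p/w^c)}{1-\kappa_0\pi}<\frac{\pi/w_0^c}{1-\kappa_0\pi}=\psi(w_0).\tag{6.12}
$$

Now take $c=1$. On $(0,w_0]$ we have $\psi\ge1=\psi(w_0)>\bar\psi$. Above $w_0$, (6.11) shows that $\psi$ is strictly decreasing. Thus $\psi-\bar\psi$ has at most one zero and passes from positive to negative. By (6.2) and (6.10), $\bar u_E(\beta)<0$.

These signs give the ordering of the zeros. Convergence of the estimators follows from monotonicity, as in Section 6.4. $\square$

### 6.6 Proof of Theorem 3

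**Part (a).** By (6.7), $p/v$ is strictly increasing on $\{w\le\lambda\}$ when $b=c_B(\lambda)\beta$. In a finite informative risk set,

$$
E\,U_B(b)=\sum_iv_i(x_i-m_0)\frac{p_i}{v_i}>0.
$$

In a large cohort, the same sign follows from (6.9).

Likewise, $o/v$ is strictly decreasing on $\{w\le\lambda\}$ when $b=c_C(\lambda)\beta$. The conditional score then has negative expectation or limit, by Sections 6.3 and 6.5. Summing over risk sets proves (a).

**Part (b).** Take $c=c_E(\lambda)$ in (6.10), and note that $w_0\le\lambda$. For $w<w_0$ we have $G(w)<1$ and $c_E(w)>c$. By (6.11), $\psi$ is strictly increasing on $(0,w_0]$.

We next prove

$$
\psi(w)\ge\psi(w_0)\qquad\text{for }w_0\le w\le\lambda.\tag{6.13}
$$

Fix such a $w$. For $0<s\le w$, define

$$
\Gamma(s)=1+w\{\kappa(w)-\kappa(s)\},\qquad Q(s)=-\frac{d\log\Gamma}{d\log s}=\frac{s\kappa'(s)}{(1-e^{-w})^{-1}-\kappa(s)}.
$$

Put $h(s)=s^2\kappa'(s)=1-c_E(s)$. The denominator of $Q(s)$ is positive and at most $1/s$, with equality at $s=w$. Hence $Q(s)\ge h(s)$ and $Q(w)=h(w)$. Consequently,

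$$
\frac{d\log Q}{d\log s}=\frac{sh'(s)}{h(s)}-1+Q(s)\ge\frac{sh'(s)}{h(s)}-c_E(s).\tag{6.14}
$$

The function $-\log c_E(s)$ is twice the cumulant generating function of the uniform distribution on $[-1/2,1/2]$. It is therefore convex and vanishes at zero. It follows that

$$
\frac{sh'(s)}{c_E(s)}=s\{-\log c_E(s)\}'\ge-\log c_E(s)\ge1-c_E(s)=h(s).
$$

The right side of (6.14) is thus nonnegative. Hence $Q(s)\le Q(w)=1-c_E(w)\le1-c$. Since $\Gamma(w)=1$,

$$
\log G(w)=\log\Gamma(w_0)=\int_{w_0}^wQ(s)\,\frac{ds}{s}\le(1-c)\log\frac{w}{w_0}.
$$

This is (6.13).

By (6.12), $\bar\psi<\psi(w_0)$. So $\psi-\bar\psi$ has at most one zero on $(0,\lambda]$ and passes from negative to positive. Equations (6.2) and (6.10) give $\bar u_E\{c_E(\lambda)\beta\}>0$ in each nondegenerate interval. Together with Theorem 2, this proves (b).

**Part (c).** Take one interval and a binary covariate, with $\Lambda e^\beta=\lambda$. Both in a large cohort and in pairs with covariates 0 and 1,

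$$
\beta_B=\log\frac{p(\lambda)}{p(\lambda e^{-\beta})},\qquad \beta_C=\log\frac{o(\lambda)}{o(\lambda e^{-\beta})},
$$

where $p(w)=1-e^{-w}$ and $o(w)=e^w-1$. As $\beta\downarrow0$, we obtain $\beta_B/\beta\to c_B(\lambda)$ and $\beta_C/\beta\to c_C(\lambda)$. In pairs, $\beta_E=\beta_B$. Combined with part (a) and Theorem 1, this proves the assertion about small strata.

Finally, fix $c>c_E(\lambda)$ and consider the large cohort. As $\beta\downarrow0$, both $w_0$ and the support of $w$ converge to $\lambda$. The derivative (6.11) converges uniformly on $[\lambda e^{-\beta},\lambda]$ to $c_E(\lambda)-c<0$. For small $\beta$, (6.10) then gives $\bar u_E(c\beta)<0$, so $\beta_E/\beta<c$. $\square$

### 6.7 Proof of Corollary 1

The derivation of (6.8) applies to each coordinate of a vector score. At the parameter $r\boldsymbol\beta$, each limiting interval score has the form $E\{\mathbf zf(x)\}$ with $Ef(x)=0$. The corresponding scalar score is $E\{xf(x)\}$.

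Being at risk is independent of $\mathbf z$ given $x$. Hence the same relation $E(\mathbf z\mid x)=\mathbf a_0+\mathbf a_1x$ holds in every interval. The total vector score is therefore $\mathbf a_1$ times the total scalar score, and it vanishes at the scalar zero given by Theorem 2.

The limiting log likelihood is strictly concave because $\mathbf z$ has nonsingular covariance. This zero is thus its unique maximizer. The sample log likelihoods are concave and, after centering at the origin and scaling, converge pointwise. Their maximizers therefore converge (Andersen and Gill, 1982, Appendix II). $\square$
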